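\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\title{Weighted Euler transforms, shift operators, and real-rootedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 26C10, 30C15, 52B20}
\keywords{Weighted Euler transforms, real-rootedness, $\gamma$-positivity,
Hadamard products, polar derivatives}

\begin{document}

\begin{abstract}
The weighted Euler numerator of a polynomial \(F\) is
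\(H_{a,F}(x)=(1-x)^{a+\deg F}\sum_{k\ge0}(a)_kF(k)x^k/k!\), where \(a>0\).
Cheng and Xin proved that \(H_{a,FG}\) has all its zeros in
\((-\infty,0]\) whenever \(H_{a,F}\) and \(H_{a,G}\) do. Their proofs rest
on substantial results about multiplier sequences. We give a proof from
first principles, made of two short identities and the convexity of a
disc. The value \(H_{a,FG}(w)\) is reached from \(H_{a,G}\) by one
first-order differential operator for each linear factor of \(H_{a,F}\),
and these operators keep a half-plane containing \(w\) free of zeros. The
same two identities also yield the preservation of \(\gamma\)-positivity.
\end{abstract}

\maketitle

\section{Introduction}

Many counting sequences are given by the values of a polynomial, and
product constructions multiply such sequences term by term. The effect of
this multiplication on the numerators of the generating functions is not
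transparent, and one would like to know which of their properties survive.

We consider this question for a family of weights. Let \(a>0\), and write
\((a)_k=a(a+1)\cdots(a+k-1)\), with \((a)_0=1\). The \emph{weighted Euler
numerator} of a nonzero polynomial \(F\) of degree \(m\) is
\begin{equation}\label{eq:Hdef}
H_{a,F}(x)=(1-x)^{a+m}\sum_{k\ge0}\frac{(a)_k}{k!}F(k)x^k .
\end{equation}
It is a polynomial of degree at most \(m\); see
Section~\ref{sec:notation}. The choice \(a=1\) gives ordinary generating
functions, and the other integer values arise in Ehrhart theory from
products with a simplex.

Wagner \cite{Wagner} showed that, for \(a=1\), the property of having only
real nonpositive zeros passes from \(H_{1,F}\) and \(H_{1,G}\) to
\(H_{1,FG}\). Other proofs of this case are due to Br\"and\'en \cite{B04}
and to Br\"and\'en, Ferroni, and Jochemko \cite{BFJ}, who also treated
\(\gamma\)-positivity. The problem for general \(a\) was raised by Karp and
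Vishnyakova \cite[Open problem 2]{KV} and by Vishnyakova
\cite[Open Problem 1.9]{V}. Cheng and Xin \cite{CX} solved it as follows.

\begin{theorem}[Real-rootedness, {\cite[Theorem 1.1]{CX}}]\label{thm:rr}
Suppose that \(a>0\) and that \(F,G\in\R[t]\) are nonzero. If \(H_{a,F}\)
and \(H_{a,G}\) have all their zeros in \((-\infty,0]\), then so does
\(H_{a,FG}\).
\end{theorem}

They deduced a companion statement for the cones
\[
\Gamma_m=\Big\{\sum_{0\le j\le m/2}\gamma_jx^j(1+x)^{m-2j}:\gamma_j\ge0\Big\}.
\]

\begin{theorem}[\(\gamma\)-positivity, {\cite[Theorem 1.2]{CX}}]\label{thm:gamma}
Suppose that \(a>0\) and that \(F,G\in\R[t]\) are nonzero, with
\(\deg F=m\) and \(\deg G=n\). Then \(H_{a,F}\in\Gamma_m\) and
\(H_{a,G}\in\Gamma_n\) together imply \(H_{a,FG}\in\Gamma_{m+n}\).
\end{theorem}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{thm:rr}. There are two proofs in \cite{CX}. The first quotes
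the classification of multiplier sequences for generalized Laguerre bases
by Br\"and\'en and Ottergren \cite{BO}, and that classification carries the
whole difficulty. The second combines a bilinear multiplication formula,
the zeros of Laguerre polynomials, the P\'olya--Schur criterion,
Br\"and\'en's bilinear theorem \cite[Theorem 3.11]{B06}, and a sign
analysis that locates the real zeros. For integer \(a\), an equivalent
statement was proved by Tang and Liu \cite[Theorem 5.4]{TL}, using Laguerre
polynomials, polarization, and a symbol criterion from the theory of stable
polynomials.

Our proof uses none of these tools and quotes no theorem on the location of
zeros. Let \(E\) be the shift \(G(t)\mapsto G(t+1)\), let \(P=H_{a,F}\),
and fix a point \(w\notin(-\infty,0]\). It follows directly from
\eqref{eq:Hdef} that \(H_{a,FG}(w)\) is the value at \(w\) of the numerator
of \(P(wE)G\), taken with parameter \(a+m\). We factor \(P\) and apply its
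factors one at a time, raising the parameter by one at each step. Each step
acts on numerators as a first-order differential operator. By convexity, it
cannot create a zero in a suitable half-plane containing \(1\) and \(w\).
Hence \(H_{a,FG}(w)\ne0\). Nonreal zeros and positive zeros are excluded
together, and multiple zeros need no special treatment.

The model for this argument is classical. The convexity step is the one in
the standard proof of Laguerre's theorem on polar derivatives, and
iterating it is the standard route to the theorems of Grace and Szeg\H{o};
see \cite{Marden,RS,Szego}. Our contribution is to run this scheme in the
negative real degree \(-a\), as explained in Remark~\ref{rem:polar}. Two
related recurrences appear in recent work. Karp and Vishnyakova
\cite[Lemma 1]{KV} insert linear factors of \(F\), rather than of
\(H_{a,F}\), at a fixed parameter. Torres \cite[(3.3)]{Torres} uses a
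recurrence that raises the parameter by one to study symmetric
decompositions.

We also derive Theorem~\ref{thm:gamma} from our two identities. A short
proof of it, based on the multiplication formula of \cite{CX}, is already
in \cite[Lemma 3.2]{Torres}. Ours uses the same derivation
\(\partial_x+\partial_y\); it is included for completeness, and we do not
claim that it is simpler.

For integer \(a\), the two theorems have the following geometric form. Here
\(h^*_A\) is the numerator of the Ehrhart series of a lattice polytope
\(A\), and \(\Delta_{r-1}\) is the standard simplex of dimension \(r-1\).

\begin{corollary}[Geometric form, {\cite[Theorems 1.3 and 1.4]{CX}}]\label{cor:geom}
Fix an integer \(r\ge1\) and lattice polytopes \(A,B\) with \(\dim A=d\)
and \(\dim B=e\). If \(h^*_{A\times\Delta_{r-1}}\) and
\(h^*_{B\times\Delta_{r-1}}\) have only real zeros, so does
\(h^*_{A\times B\times\Delta_{r-1}}\). If the first two polynomials lie in
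\(\Gamma_d\) and \(\Gamma_e\), respectively, the third lies in
\(\Gamma_{d+e}\).
\end{corollary}

Section~\ref{sec:shift} contains the two identities, and
Section~\ref{sec:rr} completes the proof of Theorem~\ref{thm:rr}.
Theorem~\ref{thm:gamma} is proved in Section~\ref{sec:gamma} and
Corollary~\ref{cor:geom} in Section~\ref{sec:geom}.

\section{The shift formula for weighted Euler numerators}\label{sec:shift}

\subsection{Series and numerators}\label{sec:notation}
For \(b>0\) and \(G\in\C[t]\), consider the formal power series
\[
S_{b,G}(x)=\sum_{k\ge0}\frac{(b)_k}{k!}G(k)x^k .
\]
The binomial series says that \(S_{b,1}=(1-x)^{-b}\). Applying
\(x^j(d/dx)^j\) shows that \(S_{b,G}=(b)_jx^j(1-x)^{-b-j}\) for
\(G=t(t-1)\cdots(t-j+1)\). Now fix an integer \(n\ge0\). By linearity, for
every \(G\) of degree at most \(n\),
\[
N_b[G](x)=(1-x)^{b+n}S_{b,G}(x)
\]
is a polynomial of degree at most \(n\). It depends linearly on \(G\), and
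it equals \(H_{b,G}\) when \(\deg G=n\). The shift \((EG)(t)=G(t+1)\) maps
the polynomials of degree at most \(n\) to themselves.

\subsection{The shift formula}

\begin{proposition}\label{prop:shift}
Let \(a>0\), let \(F,G\in\C[t]\) be nonzero of degrees \(m,n\), and put
\(P=H_{a,F}\). For every \(w\in\C\),
\begin{equation}\label{eq:shift}
H_{a,FG}(w)=N_{a+m}[P(wE)G](w).
\end{equation}
\end{proposition}

\begin{proof}
Write \(P(x)=\sum_jh_jx^j\). By \eqref{eq:Hdef} and the binomial series,
\[
S_{a,F}(x)=P(x)(1-x)^{-a-m}=\sum_{j,k}h_j\frac{(a+m)_k}{k!}x^{j+k}.
\]
Multiplying the coefficient of each \(x^s\) by \(G(s)\) gives
\[
S_{a,FG}(x)=\sum_{j,k}h_j\frac{(a+m)_k}{k!}G(j+k)x^{j+k}
=\sum_jh_jx^jS_{a+m,E^jG}(x).
\]
After multiplication by \((1-x)^{a+m+n}\), this is the polynomial identity
\(H_{a,FG}(x)=\sum_jh_jx^jN_{a+m}[E^jG](x)\). Now put \(x=w\).
\end{proof}

\subsection{The effect of one linear factor}

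\begin{lemma}\label{lem:step}
Let \(b>0\), \(p,q\in\C\), and \(\deg G\le n\). With \(Q=N_b[G]\) and
\(\ell(x)=px+q\),
\begin{equation}\label{eq:step}
b\,N_{b+1}[(p+qE)G](x)
=b\,\ell(1)Q(x)+\ell(x)\bigl(nQ(x)+(1-x)Q'(x)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put \(S=S_{b,G}\). Since \(b(b+1)_k=(b+k)(b)_k=(b)_{k+1}\), comparing
coefficients gives
\[
b\,S_{b+1,G}=bS+xS',\qquad b\,S_{b+1,EG}=S'.
\]
Hence
\begin{equation}\label{eq:polar}
b\,S_{b+1,(p+qE)G}=bpS+\ell S'.
\end{equation}
Substitute \(S=(1-x)^{-b-n}Q\) and multiply by \((1-x)^{b+n+1}\). The
right-hand side becomes
\(bp(1-x)Q+\ell\cdot\bigl((b+n)Q+(1-x)Q'\bigr)\). This gives
\eqref{eq:step}, because \(p(1-x)+\ell(x)=\ell(1)\).
\end{proof}

\section{Preservation of real-rootedness}\label{sec:rr}

\subsection{Zero-free half-planes}

\begin{lemma}\label{lem:half}
Let \(\Omega\subset\C\) be an open half-plane containing \(1\). In the
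setting of Lemma~\ref{lem:step}, if \(N_b[G]\) and \(px+q\) have no zeros
in \(\Omega\), then \(N_{b+1}[(p+qE)G]\) has no zeros in \(\Omega\).
\end{lemma}

\begin{proof}
Fix \(x\in\Omega\). Let \(K\) be the set of all ratios
\(\lambda(1)/\lambda(x)\), where \(\lambda\) is a polynomial of degree at
most one without zeros in \(\Omega\). Then \(0\notin K\), since
\(1\in\Omega\). Moreover, \(K\) is the image of the closed half-plane
\((\C\setminus\Omega)\cup\{\infty\}\) under
\[
z\longmapsto\frac{1-z}{x-z},
\]
where \(z=\infty\) accounts for constant \(\lambda\). If \(x=1\), then
\(K=\{1\}\). Otherwise this is a M\"obius map whose pole \(x\) lies outside
the closed half-plane, so \(K\) is a closed disc. In both cases \(K\) is
convex.

Factor \(Q=N_b[G]\) as \(c\,\ell_1\cdots\ell_n\), with \(c\ne0\) and
\(\deg\ell_\nu\le1\), using factors equal to \(1\) if \(\deg Q<n\). As
\(\ell_\nu(x)+(1-x)\ell_\nu'(x)=\ell_\nu(1)\), dividing \eqref{eq:step} by
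\((b+n)\ell(x)Q(x)\) gives
\[
\frac{b\,N_{b+1}[(p+qE)G](x)}{(b+n)\,\ell(x)Q(x)}
=\frac1{b+n}\left(b\,\frac{\ell(1)}{\ell(x)}
+\sum_{\nu=1}^n\frac{\ell_\nu(1)}{\ell_\nu(x)}\right).
\]
The right-hand side is a convex combination of points of \(K\). It
therefore lies in \(K\) and is not zero.
\end{proof}

\subsection{The zeros of the product numerator}

\begin{proof}[Proof of Theorem~\ref{thm:rr}]
Let \(m=\deg F\), \(n=\deg G\), and \(P=H_{a,F}\). Fix
\(w\in\C\setminus(-\infty,0]\), and write \(w=|w|e^{2i\theta}\) with
\(|\theta|<\pi/2\). The half-plane
\begin{equation}\label{eq:Omega}
\Omega=\{x\in\C:\re(e^{-i\theta}x)>0\}
\end{equation}
contains \(1\) and \(w\) and does not meet \((-\infty,0]\). In particular,
\(N_a[G]=H_{a,G}\) has no zeros in \(\Omega\).

Since the zeros of \(P\) lie in \((-\infty,0]\), we can write
\[
P(x)=c\prod_{\nu=1}^m(p_\nu+q_\nu x),\qquad
c\ne0,\quad p_\nu,q_\nu\ge0,\quad p_\nu+q_\nu>0,
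\]
again using factors equal to \(1\) if \(\deg P<m\). For \(x\in\Omega\), the
point \(p_\nu x+q_\nu w\) lies in \(\Omega\) and so is not zero. We may
therefore apply Lemma~\ref{lem:half} for \(\nu=1,\dots,m\) in turn, with
\(b=a+\nu-1\) and \((p,q)=(p_\nu,q_\nu w)\). It shows that
\[
N_{a+m}[P(wE)G]=c\,N_{a+m}\Big[\prod_{\nu=1}^m(p_\nu+q_\nu wE)\,G\Big]
\]
has no zeros in \(\Omega\). Its value at \(w\in\Omega\) is
\(H_{a,FG}(w)\), by \eqref{eq:shift}. Thus \(H_{a,FG}(w)\ne0\).
\end{proof}

Theorem~\ref{thm:rr} is now proved. The next two remarks are not used
elsewhere.

\begin{remark}\label{rem:polar}
Since \((a)_k/k!=(-1)^k\binom{-a}{k}\), the passage from \(S_{a,F}\) and
\(S_{a,G}\) to \(S_{a,FG}\) is formally the Schur--Szeg\H{o} composition in
degree \(-a\), in the variable \(-x\). Likewise, for \(p\ne0\) the
right-hand side of \eqref{eq:polar} is a multiple of the polar derivative
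\(dS+(\zeta-x)S'\), with \(d=-b\) and \(\zeta=-q/p\). Polar differentiation
lowers the degree by one, which explains why the parameter rises by one at
each step. Non-integer exponents also occur in the convolution theory of
analytic functions in the unit disc; see \cite{SheilSmall}.
\end{remark}

\begin{remark}\label{rem:sector}
The same proof gives a statement about sectors, parallel to the classical
sector form of the Malo--Schur--Szeg\H{o} theorem (see \cite{CC}). Put
\(\Sigma_\alpha=\{-\rho e^{i\varphi}:\rho\ge0,\ |\varphi|\le\alpha\}\).
\emph{Let \(a>0\) and \(0\le\alpha,\beta<\pi/2\), and let \(F,G\in\C[t]\)
be nonzero. If the zeros of \(H_{a,F}\) lie in \(\Sigma_\alpha\) and those
of \(H_{a,G}\) lie in \(\Sigma_\beta\), then the zeros of \(H_{a,FG}\) lie
in \(\Sigma_{\alpha+\beta}\).}

Indeed, any \(w\notin\Sigma_{\alpha+\beta}\) can be written as
\(|w|e^{i(\theta+\psi)}\) with \(|\theta|<\pi/2-\beta\) and
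\(|\psi|<\pi/2-\alpha\). For this \(\theta\), the half-plane
\eqref{eq:Omega} contains \(1\) and \(w\) and does not meet
\(\Sigma_\beta\). Each factor \(p_\nu+q_\nu x\) of \(H_{a,F}\) can be taken
to be \(1\), or \(x\), or \(1+qx\) with \(|\arg q|\le\alpha\). Then
\(q_\nu w\in\Omega\) whenever \(q_\nu\ne0\), so
\(p_\nu x+q_\nu w\in\Omega\) for all \(x\in\Omega\). The rest of the proof
is unchanged.
\end{remark}

\section{Preservation of \texorpdfstring{\(\gamma\)}{gamma}-positivity}\label{sec:gamma}

We first rewrite Lemma~\ref{lem:step} in homogeneous form. Put
\(\widehat N_b[G]=y^nN_b[G](x/y)\) and \(\partial=\partial_x+\partial_y\).
With \(U=\widehat N_b[G]\), equation \eqref{eq:step} reads
\[
\widehat N_{b+1}[(p+qE)G]=(p+q)U+\frac{px+qy}{b}\,\partial U .
\]
Taking \((p,q)=(1,w)\) gives the first formula below. Taking \((0,w)\) at
parameter \(b\), followed by \((1,0)\) at parameter \(b+1\), gives the
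second:
\begin{align}
\widehat N_{b+1}[(1+wE)G]&=(1+w)U+\frac{x+wy}{b}\,\partial U,\label{eq:g1}\\
\widehat N_{b+2}[wEG]&=w\Big(U+\frac{x+y}{b}\,\partial U
+\frac{xy}{b(b+1)}\,\partial^2U\Big).\label{eq:g2}
\end{align}
These hold for all \(w\in\C\), so we may treat \(w\) as an indeterminate.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Assign the weights \(1,1,2,2,2\) to the five polynomials
\begin{equation}\label{eq:five}
x+y,\qquad 1+w,\qquad xy,\qquad w,\qquad x+wy .
\end{equation}
Let \(\mathcal C_d\) be the set of nonnegative linear combinations of their
products of total weight \(d\), with \(\mathcal C_d=\{0\}\) for \(d<0\).
The derivation \(\partial\) sends the five polynomials to
\(2,\ 0,\ x+y,\ 0,\ 1+w\). Hence
\(\partial\,\mathcal C_d\subseteq\mathcal C_{d-1}\), by the product rule.
It follows that, for \(U\in\mathcal C_d\), the right-hand side of
\eqref{eq:g1} lies in \(\mathcal C_{d+1}\) and that of \eqref{eq:g2} lies
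in \(\mathcal C_{d+2}\).

The hypothesis \(H_{a,G}\in\Gamma_n\) gives
\(\widehat N_a[G]\in\mathcal C_n\). For \(0\le j\le m/2\), we apply
\eqref{eq:g1} \(m-2j\) times and \eqref{eq:g2} \(j\) times to obtain
\[
\widehat N_{a+m}\big[(wE)^j(1+wE)^{m-2j}G\big]\in\mathcal C_{m+n}.
\]
Since \(P=H_{a,F}\in\Gamma_m\), linearity yields
\(\widehat N_{a+m}[P(wE)G]\in\mathcal C_{m+n}\). Finally, set \(x=w\) and
\(y=1\). The polynomials \eqref{eq:five} become
\(1+w,\ 1+w,\ w,\ w,\ 2w\), so \(\mathcal C_{m+n}\) is mapped into
\(\Gamma_{m+n}\). By \eqref{eq:shift}, \(H_{a,FG}\in\Gamma_{m+n}\).
\end{proof}

\section{Products with a simplex}\label{sec:geom}

The translation to polytopes follows \cite[Section 5]{CX} and uses two
standard facts \cite{BR}. For a lattice polytope \(A\) of dimension \(d\),
the number \(L_A(k)\) of lattice points in \(kA\) is a polynomial in \(k\)
of degree \(d\) (Ehrhart). The polynomial
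\(h^*_A(x)=(1-x)^{d+1}\sum_{k\ge0}L_A(k)x^k\) has nonnegative coefficients
(Stanley).

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
Lattice point counts multiply under Cartesian products, and
\(L_{\Delta_{r-1}}(k)=\binom{k+r-1}{k}=(r)_k/k!\). As
\(A\times\Delta_{r-1}\) has dimension \(d+r-1\), comparison with
\eqref{eq:Hdef} gives \(h^*_{A\times\Delta_{r-1}}=H_{r,L_A}\). In the same
way, \(h^*_{B\times\Delta_{r-1}}=H_{r,L_B}\) and
\(h^*_{A\times B\times\Delta_{r-1}}=H_{r,L_AL_B}\). These polynomials have
no positive zeros, because their coefficients are nonnegative. The two
assertions are therefore Theorems~\ref{thm:rr} and~\ref{thm:gamma} with
\(a=r\), \(F=L_A\), and \(G=L_B\).
\end{proof}

\end{document}
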